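\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\OO}{\mathcal O}
\newcommand{\Ot}{\widetilde O}
\newcommand{\kk}{\Bbbk}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\covol}{covol}

\title[Tate's local height in quasi-linear time]{Tate's local height in quasi-linear time,\\ in every dimension and at every place}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tate's series computes the local height on an elliptic curve over a local field other than $\C$, in time quadratic in the precision. We show that in every algebraic family of abelian varieties the archimedean local height can be computed in time quasi-linear in the precision plus the size of the input, uniformly as the abelian variety degenerates. At finite places we bound the denominator of the sum of Tate's series, with the optimal exponent. This gives the total contribution of the finite places exactly and in quasi-linear time, over any number field and without factoring.
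\end{abstract}

\maketitle

\section{Introduction}

\subsection{Tate's series}
A \emph{doubling datum} $(A,\kappa,F)$ over a field consists of an abelian variety $A$ of dimension $g\ge1$, a finite morphism $\kappa\colon A\to\PP^N$, and quartic forms $F=(F_0,\dots,F_N)$ with no common zero on $\kappa(A)$, such that $\kappa(2Q)=F(\kappa(Q))$. The line bundle $L=\kappa^*\OO(1)$ is then ample and symmetric. A \emph{coordinate vector} of a point $Q$ is a nonzero vector representing $\kappa(Q)$.

Over a local field, let $x$ be a coordinate vector of $P$, let $x_k$ be one of $2^kP$, and let $\|\cdot\|$ be the maximum norm. Put
\begin{equation}\label{eq:G}
G(x)=\lim_{k\to\infty}4^{-k}\log\|F^{\circ k}(x)\|
=\log\|x\|+\sum_{k\ge0}4^{-k-1}\log\frac{\|F(x_k)\|}{\|x_k\|^4}.
\end{equation}
Then $G(cx)=G(x)+\log|c|$ and $G(F(x))=4G(x)$. For a linear form $\ell$, the function $G-\log|\ell|$ is N\'eron's local height for the divisor $\ell=0$. Over a number field $K$ of degree $d$, the N\'eron--Tate height is given by
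\begin{equation}\label{eq:global}
d\,\hat h_L(P)=\sum_v[K_v:\Q_v]\,G_v(x);
\end{equation}
see \cite{Ne,CS}. Tate's letter \cite{Ta} treats an elliptic curve, with $\kappa$ the $x$-coordinate and
\[
F(X,Z)=(X^4-b_4X^2Z^2-2b_6XZ^3-b_8Z^4,\ \ 4X^3Z+b_2X^2Z^2+2b_4XZ^3+b_6Z^4).
\]
His function $\lambda(P)$ is $\frac12G(x(P),1)$. His series is a form of \eqref{eq:G} that works over local fields other than $\C$. To give $n$ bits it uses on the order of $n$ terms at precision on the order of $n$.

\subsection{The best previous results}
Silverman \cite{Si} extended Tate's method to $\C$. For real elliptic curves, Bost and Mestre found a quadratically convergent method based on the arithmetic-geometric mean; see \cite[\S5]{MS1}. The strongest complexity theorems I know are two results of M\"uller and Stoll.
\begin{itemize}
\item For elliptic curves over $\Q$, they compute the canonical height in quasi-linear time \cite[Theorem 1.1]{MS1}. They use the Bost--Mestre method at the real place. They obtain the finite part, without factoring, as a formal rational combination of logarithms.
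\item For Jacobians of genus 2 curves over $\Q$, they compute it in time quasi-linear in the input size but \emph{quasi-quadratic} in the precision \cite[Theorem 1.3]{MS2}. They state the extension to number fields as an expectation.
\end{itemize}
In higher genus there are algorithms based on Kummer varieties \cite{St} and on regular models \cite{Ho,Mu,BHM}, and further formulas in \cite{Ka}. These treat the bad primes individually and do not give quasi-linear bounds.

Elkies and Kieffer \cite{EK} evaluate theta functions in uniform quasi-linear time in any dimension. Their input is a reduced analytic pair $(z,\tau)$, not the equations of a variety and a point. For one fixed curve and one fixed point, a bound quasi-linear in the precision alone can be assembled from such results, or from the fast evaluation of holonomic functions \cite{CC,vdH1,vdH2}. The difficulty is to be quasi-linear in the input at the same time. An input of $H$ bits gives differential equations with $H$-bit coefficients, and it can lie within $2^{-H}$ of a degenerate fibre.

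\subsection{New results}
A \emph{family} consists of the following:
\begin{itemize}
\item an affine variety $T$ over $\Q$ (reduced, not necessarily irreducible), embedded in affine space;
\item an abelian scheme $A\to T$, a finite $T$-morphism $\kappa\colon A\to\PP^N_T$, and quartics $F$ over $\OO(T)$ that give a doubling datum on each fibre;
\item a section $P$ with a coordinate vector $x\in\OO(T)^{N+1}$.
\end{itemize}
For example, all nonsingular Weierstrass equations together with an affine point form one family.

An \emph{input} is a number field $K=\Q(\theta)$ of degree $d$, given by the monic minimal polynomial $f\in\Z[X]$ of $\theta$, and a point $t\in T(K)$ written in the power basis. Let $H\ge2$ be the bit length of $(f,t)$. Thus $H$ measures the field, the abelian variety and the point together. Time means bit operations, and $\Ot(B)$ means $O(B(\log B)^{O(1)})$. \emph{Implied multiplicative constants depend on the family and may grow polynomially with $d$.} All algorithms are deterministic. To compute a number to $n$ bits means to compute it with absolute error at most $2^{-n}$.

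\begin{mainthm}[Archimedean places]\label{thm:A}
For every family there is an algorithm that, given an input and $n$, computes $G_\iota(x_t)$ to $n$ bits for all embeddings $\iota\colon K\to\C$, in time $\Ot(n+H)$.
\end{mainthm}

Next let $K$ be a non-archimedean local field of any characteristic, with normalized valuation $v$. Write $v(x)=\min_iv(x_i)$. For a doubling datum over $K$ and a coordinate vector $x$ of $Q$, put
\[
\varepsilon(Q)=v(F(x))-4v(x),\qquad \mu(Q)=\sum_{k\ge0}4^{-k-1}\varepsilon(2^kQ).
\]
Then $G(x)=(v(x)+\mu(Q))\log|\pi|$, where $\pi$ is a uniformizer.

\begin{mainthm}[Non-archimedean places]\label{thm:B}
Suppose that $0\le\varepsilon\le V$ on $A(\overline K)$, where $V\ge1$. Put $\chi=\dim H^0(A,L)$. There is a positive integer $M\le c_g\,\chi V^g$ such that $M\mu(P)\in\Z$ for all $P\in A(K)$, where $c_g$ is explicit and depends only on $g$. The exponent $g$ is optimal. In particular, the first $O_g(\log(2\chi V))$ terms of Tate's series determine its sum exactly.
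\end{mainthm}

\begin{mainthm}[Global heights]\label{thm:C}
For every family there is an algorithm that, given an input, finds a decomposition
\[
d\,\hat h_L(P_t)=\alpha-\sum_{i=1}^s r_i\log q_i .
\]
The pairwise coprime integers $q_i>1$ and the rational numbers $r_i$ are computed exactly in time $\Ot(H)$. The real number $\alpha$ is computed to $n$ bits in time $\Ot(n+H)$. Neither a prime factorization nor the ring of integers of $K$ is needed.

One has $s=O(H)$, and $\hat h_L(P_t)$ itself can be computed to $n$ bits in time $\Ot(H+(s+1)n)$. If $(A,\kappa,F)$ is fixed and only $P$ and $K$ vary, then $s$ is bounded and this time is $\Ot(n+H)$.
\end{mainthm}

These theorems apply to any abelian scheme over a quasi-projective $\Q$-variety, with a section and a fibrewise symmetric ample line bundle $L$. Indeed, at a generic point of the base $L^4$ is very ample and projectively normal \cite{Ko}, so doubling is given by quartics. By spreading out and noetherian induction, the base is a finite union of locally closed pieces that carry families in our sense. In particular, the theorems cover the Jacobians of all hyperelliptic curves of a given genus, with points in Mumford representation. They also cover the Jacobians of all smooth plane curves of a given degree, with points given as differences of effective divisors of bounded degree. In genus 2 they remove the quadratic dependence on the precision in \cite{MS2} and prove the expected extension to number fields.

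There are two limitations. First, the algorithms contain finitely many constants that depend on the family, some of which come from a resolution of singularities. I make no claim of practical speed. Second, the term $sn$ in Theorem~\ref{thm:C} is the cost of evaluating $s$ logarithms one at a time, and I do not know how to avoid it when $s$ is unbounded. The exact output has the same form as in \cite[\S6]{MS1}.

The proof of Theorem~\ref{thm:A} uses neither theta functions nor the arithmetic-geometric mean. We express $G$ through abelian integrals on a curve in $A$. We then evaluate these integrals by moving in the \emph{parameter space}, using the Gauss--Manin connection and a bit-burst algorithm that stays stable at the singular locus. Theorem~\ref{thm:B} follows from a bound on the covering radius of a lattice. Theorem~\ref{thm:C} combines the two with the rational reconstruction and coprime base method of \cite{MS1,MS2}.

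\section{Standard algorithms}\label{sec:std}

Integer arithmetic, greatest common divisors, Chinese remaindering, and the numerical evaluation of $\pi$ and of logarithms take quasi-linear time \cite{BZ}. By linear algebra over $\Q$, field operations and norms in $K$, on elements of bit size $b$, take time $\Ot(b+H)$ and give results of size $O(b+H)$. The complex roots of a polynomial can be approximated in time polynomial in the degree and quasi-linear in the precision plus the coefficient size \cite{Pa}. The word \emph{fixed} means independent of the input and of $n$.

Let $W$ be a fixed principal open subset of a closed subvariety of $T_{\Qb}$. Let $U\to W$ be a fixed finite \'etale cover, obtained by adjoining a root of a monic polynomial. If $\iota t\in W(\C)$, we call a point $u\in U(\C)$ above it an \emph{input point}. For a fixed rational function $\rho$ on $U$ that is regular at $u$, the number $\rho(u)$ has degree $O(d)$ and logarithmic height $O(H)$. Liouville's inequality gives
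\begin{equation}\label{eq:liouville}
\rho(u)=0\qquad\text{or}\qquad 2^{-O(H)}\le|\rho(u)|\le2^{O(H)}.
\end{equation}
So $O(H)$ bits distinguish the points above $\iota t$ and decide whether $\rho(u)=0$. By root finding, $\rho(u)$ can be computed to $n$ bits in time $\Ot(n+H)$.

We use binary splitting in the following forms \cite{CC,vdH1,vdH2}. Here $\kk\subset\C$ is a fixed number field containing $\sqrt{-1}$.

\begin{lemma}\label{lem:split}
\begin{enumerate}
\item[(a)] Let a polynomial $q(\tau)$ and a square polynomial matrix $B(\tau)$ over $\kk$ have bounded degree and dimension, and coefficients of size $O(b)$. Suppose $q(0)\ne0$. Let $\sum M_j\tau^j$ solve $qM'=BM$ with $M_0=I$. Then $\sum_{j<J}M_j$ has size $O(J(b+\log J))$ and can be computed exactly in time $\Ot(Jb)$.
\item[(b)] Let a fixed series in $\kk[[\tau]]$ have radius of convergence greater than $1$ and satisfy a nonzero linear differential equation over $\kk(\tau)$. Its value at $1$ can be computed to $n$ bits in time $\Ot(n)$.
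\item[(c)] On a fixed smooth curve over $\Qb$, fix a rational differential over $\Qb$ and a path that avoids its poles and is closed or has algebraic endpoints. The integral can be computed to $n$ bits in time $\Ot(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the coefficients and the partial sums satisfy a recurrence of bounded order. Its first $J$ transition matrices have entries of size $O(b+\log J)$; multiply them in a balanced tree. In (b), such a recurrence holds from a fixed index on, and $O(n)$ terms suffice. In (c), deform the path and cut it at algebraic points into short pieces. On each piece the primitive is the integral of an algebraic power series, so (b) applies.
\end{proof}

\section{Evaluation up to the singular locus}

Write $\Delta_r=\{z\in\C^m:\|z\|\le r\}$ and $\partial_i=\partial/\partial z_i$. Fix a function $y$, holomorphic near $\Delta_1$, and a polynomial $\mathsf h\in\kk[z,Y]$ such that $\mathsf h(z,y(z))=0$ and $\partial_Y\mathsf h(z,y(z))\ne0$ on $\Delta_1$. Let $\mathcal R$ be the ring of quotients of polynomials in $z$ and $y$ over $\kk$ whose denominator has no zero on $\Delta_1$.

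\begin{prop}\label{prop:burst}
Fix square matrices $A_1,\dots,A_m$ over $\mathcal R$. Fix a vector function $w$, holomorphic near $\Delta_1$, whose Taylor coefficients at $0$ lie in $\kk$ and which satisfies
\[
z_i\,\partial_iw=A_iw\qquad(1\le i\le m).
\]
For every $z\in\Delta_{1/4}$, one can compute $w(z)$ to $n$ bits from $O(n)$ bits of $z$ in time $\Ot(n)$, uniformly in $z$.
\end{prop}

We approach $z$ through approximations whose lengths double, as in the bit-burst method of \cite{CC,vdH1}. Here $z$ may be arbitrarily close to the singular locus, so a step may leave the disc of convergence of the fundamental matrix. We therefore bound the truncation error using $w$ alone, and bound the growth of rounding errors separately.

\begin{proof}
By compactness, a finite table of starting values makes Newton's iteration for $\mathsf h(a,Y)=0$ converge quadratically to $y(a)$ for every $a\in\Delta_{1/2}$. So $y(a)$ can be computed in quasi-linear time, uniformly in $a$.

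Let $e=[\kk(z,y):\kk(z)]$. The field $\kk(z,y)$ is stable under each $\partial_i$. Hence there are a nonzero $q\in\kk[z]$, divisible by $z_1\cdots z_m$, and matrices $B_{ijl}$ over $\kk[z]$ such that
\begin{equation}\label{eq:rational}
q\cdot\bigl(\partial_i(y^j)I+y^jA_i/z_i\bigr)=\sum_{l=0}^{e-1}B_{ijl}\,y^l\qquad(0\le j<e).
\end{equation}

\emph{The path.} Let $p=2n+O(1)$ be the working precision. Let $b_0$ be a large constant, chosen below, and put $b_\nu=2^\nu b_0$. Put $C=1+\deg q$. Round $z$ to the grid $2^{-b_\nu}\Z[\sqrt{-1}]^m$, and add a vector in $2^{-b_\nu}\{0,\dots,\deg q\}^m$. The polynomial $q$ cannot vanish at all the resulting points. So we find a grid point $a_\nu$ with
\[
\|a_\nu-z\|\le C2^{-b_\nu},\qquad q(a_\nu)\ne0.
\]
Every coordinate of $a_\nu$ is nonzero, and therefore has modulus at least $2^{-b_\nu}$. We require $4C\le2^{b_0/2}$, so that $a_\nu\in\Delta_{1/2}$. We stop at the first $\nu$ with $b_\nu\ge p$. Then $w(a_\nu)=w(z)+O(2^{-p})$.

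\emph{The starting value.} The point $a_0$ belongs to a fixed finite set. The series $w(\tau a_0)$ has coefficients in $\kk$ and radius of convergence at least $2$. It satisfies a linear system with coefficients algebraic over $\kk(\tau)$, so its entries satisfy linear equations over $\kk(\tau)$. By Lemma~\ref{lem:split}(b), we obtain $w(a_0)$ to $p$ bits in time $\Ot(p)$.

\emph{One step.} Write $a=a_\nu$, $b=b_\nu$ and $\delta=a_{\nu+1}-a_\nu$, so that $\|\delta\|\le2C2^{-b}$. Let $E(\tau)=\sum E_j\tau^j$ solve
\[
E'=\sum_i\frac{\delta_i}{a_i+\tau\delta_i}\,A_i(a+\tau\delta)\,E,\qquad E(0)=I,
\]
where $a_i$ and $\delta_i$ denote coordinates. Put $J=\lceil2p/b\rceil$ and $S=\sum_{j<J}E_j$.

The function $w(a+\tau\delta)$ has Taylor coefficients $E_jw(a)$. It is holomorphic and bounded by $\sup_{\Delta_1}\|w\|$ for $|\tau|\le2^{b/2}$. Cauchy's estimate gives
\begin{equation}\label{eq:trunc}
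\|w(a_{\nu+1})-Sw(a_\nu)\|=O(2^{-bJ/2})=O(2^{-p}).
\end{equation}
For $|\tau|\le1/(4C)$ we have $|a_i+\tau\delta_i|\ge2^{-b-1}$, so $|\delta_i/(a_i+\tau\delta_i)|\le4C$. By Gronwall's inequality, $E$ is bounded by a constant on this disc. Cauchy's estimate now gives, in operator norm,
\begin{equation}\label{eq:growth}
\|S\|\le2^{cJ},
\end{equation}
with a constant $c>0$ that does not depend on $b_0$.

By \eqref{eq:rational}, the block column $\widehat E=(E,yE,\dots,y^{e-1}E)$, with $y=y(a+\tau\delta)$, satisfies
\[
q(a+\tau\delta)\,\widehat E'=B(\tau)\widehat E.
\]
Here $B$ is a polynomial matrix of bounded degree, with coefficients of size $O(b)$. Since $q(a)\ne0$, Lemma~\ref{lem:split}(a) computes exactly the matrix that takes $\widehat E(0)$ to $\sum_{j<J}\widehat E_j$. This takes time $\Ot(Jb)=\Ot(p)$, and the entries have size $O(p\log p)$. Computing $y(a)$ to $O(p\log p)$ bits then gives $S$ to $p$ bits. We multiply our approximation of $w(a_\nu)$ by this approximation of $S$, and round to $p$ bits.

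\emph{The total error.} By \eqref{eq:trunc} and \eqref{eq:growth}, a step multiplies the previous error by at most $2^{cJ+1}$ and adds $O(2^{-p})$. There are $O(\log p)$ steps, and the sum of their values of $J$ is at most $4p/b_0+O(\log p)$. Choose $b_0\ge16c$. The final error is then at most $p^{O(1)}2^{-3p/4}$, which is less than $2^{-n}$ for a suitable $p=2n+O(1)$. The total time is $\Ot(p)$.
\end{proof}

\section{Abelian integrals in a family}

Let $U$ be as in \S\ref{sec:std}, smooth and connected. Let $C\to U$ be a smooth projective family of connected curves of genus $\gamma$, with disjoint sections $p_1,\dots,p_l,o_0,o_1$, where $l\ge1$. Put $C^\circ=C\setminus\bigcup p_i$. Assume that the local system $H_1(C_u,\Z/3)$ is constant.

Call a basis of $H_1(C_u^\circ,\{o_0,o_1\};\Z)$ \emph{adapted} if it consists of $2\gamma$ cycles that give a basis of $H_1(C_u,\Z)$, small loops around $p_1,\dots,p_{l-1}$, and a path from $o_0$ to $o_1$. Parallel transport preserves this property.

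\begin{prop}\label{prop:periods}
Fix finitely many relative differentials on $C^\circ/U$, regular and defined over $\Qb$. For each input point $u$ there is an adapted basis such that the integrals of these differentials over its members have modulus at most $2^{O(H)}$ and can be computed to $n$ bits in time $\Ot(n+H)$.
\end{prop}

\begin{proof}
If $U$ is a point, use Lemma~\ref{lem:split}(c). Assume that $m=\dim U>0$.

\emph{The connection.} Let $\mathcal H$ be the algebraic de Rham bundle of the pair $(C^\circ,\{o_0,o_1\})$ over $U$. Its fibre consists of pairs $(\omega,a)$, with $\omega$ a regular differential on $C_u^\circ$ and $a$ a scalar, modulo the pairs $(d\varphi,\varphi(o_1)-\varphi(o_0))$. A chain $\sigma$ with boundary $j(o_1-o_0)$ pairs with $(\omega,a)$ to give $\int_\sigma\omega-ja$. Thus homology classes are horizontal sections of $\mathcal V=\mathcal H^\vee$ for the Gauss--Manin connection, which is defined over $\Qb$.

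This connection is a successive extension of trivial connections and the connection on $H_1(C_u)$. So it has regular singularities \cite[II.4.6, II.7.9]{De}. By Hironaka's theorem, choose a smooth projective $X\supset U$ over $\Qb$ such that $X\setminus U$ is a simple normal crossings divisor. The local monodromies on $H_1(C_u,\Z)$ are quasi-unipotent by the monodromy theorem \cite{Kz}. They are congruent to $1$ modulo $3$, so they are unipotent: a root of unity congruent to $1$ modulo $3$ equals $1$. Hence the local monodromies of $\mathcal V$ are unipotent.

We use Deligne's canonical extension \cite[II.5.2, II.5.9]{De}. It is the unique extension of $\mathcal V$ to a vector bundle $\overline{\mathcal V}$ on $X_\C$ on which the connection has logarithmic poles and nilpotent residues. Locally it has a holomorphic frame obtained from a multivalued horizontal basis by multiplying by $\exp(-\sum N_i'\log z_i)$. Here the $z_i$ are equations of the boundary components, and the commuting nilpotent matrices $2\pi\sqrt{-1}\,N_i'$ are the logarithms of the monodromies. By uniqueness, $\overline{\mathcal V}$ is stable under $\operatorname{Aut}(\C/\Qb)$ as a subsheaf of the direct image of $\mathcal V_\C$. So it is defined over $\Qb$.

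\emph{A finite atlas.} Each point of $X(\C)$ lies in an affine open set over $\Qb$ with the following properties:
\begin{itemize}
\item $\overline{\mathcal V}$ has a frame defined over $\Qb$;
\item there are \'etale coordinates $z_1,\dots,z_m$ in which the boundary is $z_1\cdots z_{m_0}=0$, and $z_1,\dots,z_{m_0}$ vanish at the point;
\item the map $z$ is standard \'etale, so the open set is an open part of a hypersurface $\mathsf h(z,y)=0$ on which $\partial_Y\mathsf h$ is invertible.
\end{itemize}
Translate $z_{m_0+1},\dots,z_m$ by Gaussian rationals, and rescale all coordinates by a rational number. We can arrange that $z$ has a holomorphic inverse near $\Delta_1$, and that our point is the image of an interior point of $\Delta_{1/4}$. By compactness, finitely many such images of the interior of $\Delta_{1/4}$ cover $X(\C)$. Fix these charts, and a number field $\kk$ over which all their data, including $y(0)$, are defined.

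This cover has a positive Lebesgue number. So a fixed number of bits of the normalized projective coordinates of $u$, together with a finite table, selects a chart containing $u$. By \S\ref{sec:std} this takes time $\Ot(H)$. We now work in that chart.

\emph{The fundamental matrix.} Fix an algebraic point $u_*\in U$ in the chart, and an adapted basis at $u_*$. Transport the basis within the chart minus the boundary. Let $\Pi$ be the multivalued matrix that expresses it in the frame of $\overline{\mathcal V}$. Then $z_i\partial_i\Pi=A_i\Pi$ for matrices $A_i$ over $\mathcal R$. The description of the canonical extension gives
\begin{equation}\label{eq:frob}
\Pi(z)=\Psi(z)\exp\Bigl(\sum_{i\le m_0}N_i\log z_i\Bigr)\Pi_0 .
\end{equation}
Here $\Psi$ is holomorphic and invertible near $\Delta_1$, the $N_i$ are commuting nilpotent matrices, and $\Pi_0$ is constant. After conjugating the $N_i$ we may assume $\Psi(0)=I$. Put $N_i=0$ for $i>m_0$. Then
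\[
z_i\partial_i\Psi=A_i\Psi-\Psi N_i .
\]
Setting $z=0$ shows that $N_i=A_i(0)$, which has entries in $\kk$.

Put $N_+=\sum N_i$ and $A_+=\sum A_i$. Summing the equations and comparing Taylor coefficients gives
\[
(|\beta|-\operatorname{ad}N_+)\Psi_\beta=\sum_{0\ne\beta'\le\beta}(A_+)_{\beta'}\Psi_{\beta-\beta'} .
\]
Since $\operatorname{ad}N_+$ is nilpotent, all $\Psi_\beta$ have entries in $\kk$. Thus Proposition~\ref{prop:burst} applies to the vector of entries of $\Psi$.

The entries of $\Pi(u_*)$ are fixed abelian integrals plus fixed algebraic numbers. Lemma~\ref{lem:split}(c), Proposition~\ref{prop:burst} and \eqref{eq:frob} at $u_*$ therefore compute the fixed matrix $\Pi_0$ in quasi-linear time.

At $u$, choose logarithms of $z_1(u),\dots,z_{m_0}(u)$ with bounded imaginary parts. Every such choice corresponds to an adapted basis. By \eqref{eq:liouville} these logarithms are $O(H)$, and they can be computed to $n$ bits in time $\Ot(n+H)$. Finally, for each given differential $\omega$, the class $(\omega,0)$ is expressed in the dual frame by a row $\rho$ of fixed rational functions that are regular at $u$. The required integrals are the entries of $\rho(u)\Pi(u)$. Every factor in this product and in \eqref{eq:frob} has norm at most $2^{O(H)}$. So it suffices to compute each factor to $n+O(H)$ bits.
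\end{proof}

\section{Proof of Theorem \ref{thm:A}}

We show by noetherian induction that, for each closed subvariety $Z\subset T_{\Qb}$, there is an algorithm with the stated running time for the inputs with $\iota t\in Z$. Membership in a fixed subvariety can be tested in time $\Ot(H)$. So we may assume that $Z$ is irreducible, and it is enough to treat a dense open subset $W\subset Z$.

If the section $P$ is zero on $Z$, then $F(x)=cx$ for a scalar $c$, and $G(x)=\frac13\log|c|$. This can be computed by \S\ref{sec:std}. Assume from now on that $P$ is generically nonzero.

\subsection*{Step 1: a pluriharmonic function}
Choose a linear form $\ell$ over $\Qb$ that, on the generic fibre, does not vanish at $\kappa(0)$, $\kappa(P)$ or $\kappa(2P)$. Shrink $W$ so that this holds on every fibre. Let $D$ be the divisor of $\kappa^*\ell$. On a complex fibre, for a point $Q$ with coordinate vector $x_Q$, put
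\[
\lambda(Q)=G(x_Q)-\log|\ell(x_Q)|,\qquad
\psi(Q)=\frac{\ell(F(x_Q))}{\ell(x_Q)^4},\qquad
\phi(Q)=\lambda(Q+P)-\lambda(Q).
\]
Then $\lambda(2Q)=4\lambda(Q)-\log|\psi(Q)|$. Apply this with $Q=0$ and $Q=P$, and use $\phi(P)-\phi(0)=\lambda(2P)-2\lambda(P)+\lambda(0)$. The result is
\begin{equation}\label{eq:Gphi}
G(x)=\tfrac12\bigl(\phi(P)-\phi(0)\bigr)+\log|\ell(x)|+\tfrac12\log|\psi(P)|-\tfrac16\log|\psi(0)|.
\end{equation}
The last three terms can be computed by \S\ref{sec:std}.

The function $G$ defines a continuous metric on $L$ with $\lambda=-\log\|\kappa^*\ell\|$. For this metric, the isomorphism $[2]^*L\cong L^4$ given by $F$ is an isometry. The bundle $L$ also has a smooth metric with translation-invariant curvature. Such metrics are unique up to a constant factor, so we can scale this one to make the same isomorphism an isometry. The logarithm of the ratio of the two metrics is bounded and is multiplied by $4$ under doubling. Hence the metrics agree.

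The curvature therefore cancels in $\phi$. Let $E=t_P^*D-D$, where $t_P$ is translation by $P$. For any local equation $\varphi$ of $E$, the function $\phi+\log|\varphi|$ is pluriharmonic. Neither $0$ nor $P$ lies on the support of $E$.

\subsection*{Step 2: a family of curves}
Work first over an algebraic closure of the function field of $Z$. Any two points of an irreducible projective variety lie on an irreducible curve. Normalizing such a curve gives a smooth projective curve $C$ and a map $j\colon C\to A$, with points $o_0\mapsto0$ and $o_1\mapsto P$. Let $\gamma\ge1$ be the genus of $C$.

Write $j^*E=\sum_{i=1}^lm_ip_i$, with the $p_i$ distinct and different from $o_0$ and $o_1$. We allow $m_i=0$ to ensure $l\ge1$. Since $E$ is algebraically equivalent to zero, $\sum m_i=0$. Choose:
\begin{itemize}
\item a differential $\eta$, regular away from the $p_i$, with at most a simple pole and residue $-m_i$ at $p_i$;
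\item a basis $\omega_1,\dots,\omega_\gamma$ of the regular differentials;
\item a nonconstant function $\xi\colon C\to\PP^1$, with finite branch values $\beta_1,\beta_2,\dots$;
\item points $e_1,\dots,e_\gamma$, with each $\xi(e_i)$ finite and not a branch value, such that the matrix $\Omega=\bigl((\omega_k/d\xi)(e_i)\bigr)_{i,k}$ is invertible.
\end{itemize}
The last choice is possible because the functions $\omega_k/d\xi$ are linearly independent.

All these objects, and the $3$-torsion points of the Jacobian of $C$, are defined over a finite extension of the function field of $Z$. After shrinking $W$, they spread out over a smooth connected finite \'etale cover $U\to W$ as in \S\ref{sec:std}, and the listed properties hold on every fibre. Proposition~\ref{prop:periods} applies to $\eta,\omega_1,\dots,\omega_\gamma$.

\subsection*{Step 3: a real linear system}
We use the classical description of local symbols by differentials of the third kind; see \cite{Gr}. Let $u$ be an input point. Let $\sigma_1,\dots,\sigma_{2\gamma}$ be the cycles and $\sigma$ the path in the adapted basis of Proposition~\ref{prop:periods}.

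By Step 1, $2\partial(\phi\circ j)$ is a meromorphic differential on $C_u$ with the same poles and residues as $\eta$. So it equals $\eta+\sum c_k\omega_k$ for some $c\in\C^\gamma$. Its real part is $d(\phi\circ j)$. Hence
\begin{align}
\re\int_{\sigma_i}\Bigl(\eta+\sum_k c_k\omega_k\Bigr)&=0\qquad(1\le i\le2\gamma),\label{eq:system}\\
\re\int_{\sigma}\Bigl(\eta+\sum_k c_k\omega_k\Bigr)&=\phi(P)-\phi(0).\label{eq:value}
\end{align}
Regard \eqref{eq:system} as a real system in the unknowns $\re c_k$ and $\im c_k$, with matrix $\mathcal M$.

\subsection*{Step 4: the system is well conditioned}
Let $\mathcal G$ be the Gram matrix of the $\omega_k$ for the norm $\|\omega\|^2=\frac{\sqrt{-1}}2\int_{C_u}\omega\wedge\overline\omega$. Then $|\det\mathcal M|=\det\mathcal G$. Indeed, neither side depends on the homology basis, and both transform in the same way under a change of the $\omega_k$. For a period matrix $(I,\tau)$ both equal $\det\im\tau$, by Riemann's bilinear relations.

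Let $r$ be the minimum of $1$ and all the numbers $|\xi(e_i)-\beta_k|$ at $u$. By \eqref{eq:liouville}, $r\ge2^{-O(H)}$. The open disc of radius $r$ about $\xi(e_i)$ contains no branch value, so it lifts to an embedded disc about $e_i$. The mean value inequality gives
\[
\|\omega\|^2\ge\pi r^2\,|(\omega/d\xi)(e_i)|^2
\]
for every holomorphic $\omega$ and every $i$. The entries of $\Omega^{-1}$ are at most $2^{O(H)}$, again by \eqref{eq:liouville}. So the least eigenvalue of $\mathcal G$ is at least $2^{-O(H)}$, and $|\det\mathcal M|\ge2^{-O(H)}$.

All the integrals of $\eta$ and the $\omega_k$ in \eqref{eq:system} and \eqref{eq:value} are at most $2^{O(H)}$. By Cramer's rule, $n+O(H)$ bits of them give $\phi(P)-\phi(0)$ to $n+O(1)$ bits. Proposition~\ref{prop:periods} supplies these bits in time $\Ot(n+H)$. Formula \eqref{eq:Gphi} completes the induction and the proof. \qed

\section{Proof of Theorem \ref{thm:B}}

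Normalize the absolute value by $-\log|\cdot|=v$. Assume first that $A$ has split semi-abelian reduction, of toric rank $r\le g$. Let $\Phi$ be the component group of the N\'eron model. Rigidify $L$ over $K$, and let $\|\cdot\|_L$ be its canonical metric on the Berkovich space $A^{\rm an}$.

We use the following facts from non-archimedean uniformization \cite[\S\S5--6]{BL}, in the form given in \cite[Theorem A and \S\S2--3]{dJS}. Let $\Lambda$ be the character lattice of the torus, and let $\Gamma\subset\Lambda^*$ be the period lattice.
\begin{enumerate}
\item[(U1)] One has $\Phi\cong\Lambda^*/\Gamma$. The bundle $L$ defines an injection $\varrho\colon\Gamma\to\Lambda$ and an inner product on $\Lambda^*_\R$ with $[y,u]=\langle\varrho(y),u\rangle$ for $y\in\Gamma$. The index $[\Lambda:\varrho\Gamma]$ divides $\chi$; the quotient is the dimension of the space of sections of an ample bundle on the good reduction part.
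\item[(U2)] The skeleton $\Lambda^*_\R/\Gamma$ is a subset of $A^{\rm an}$. There is a vector $u_0$ such that, for every nonzero section $s$ of $L$, the function $-\log\|s\|_L$ on the skeleton has the form
\[
u\longmapsto\tfrac12[u,u]+[u_0,u]+\min_{m\in\Lambda}\bigl(a_m(s)+\langle m,u\rangle\bigr),\qquad a_m(s)\in\R\cup\{\infty\}.
\]
\item[(U3)] If $s$ and $P$ are defined over $K$ and $s(P)\ne0$, then $-\log\|s(P)\|_L\in\frac1{2|\Phi|}\Z$.
\end{enumerate}

Let $s_0,\dots,s_N$ be the sections that define $\kappa$, and put $\nu=\min_i(-\log\|s_i\|_L)$. The isomorphism $[2]^*L\cong L^4$ given by $F$ differs from the rigidified one by an element of $K^\times$. So there is an integer $k_0$ with
\[
\nu(2Q)=4\nu(Q)+\varepsilon(Q)+k_0 .
\]
This equation has only one bounded solution, and therefore
\begin{equation}\label{eq:numu}
\nu=-\mu-k_0/3 .
\end{equation}
By (U3), $6|\Phi|\,\mu(P)\in\Z$ for all $P\in A(K)$. It remains to bound $|\Phi|$.

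Since $0\le\mu\le V/3$, equation \eqref{eq:numu} gives $\sup\nu-\inf\nu\le V/3$ on $A(\overline K)$. By density and continuity, the same holds on $A^{\rm an}$, and hence on the skeleton. Use the inner product to regard $\Lambda$ as a lattice in $\Lambda^*_\R$. Completing the square in (U2) gives
\[
\nu(u)=\min_{m\in\Lambda}\bigl(\tfrac12|u+u_0+m|^2+a'_m\bigr)
\]
for some $a_m'\in\R\cup\{\infty\}$. Taking $u=-u_0-m$ shows that $a'_m\ge\inf\nu$ for every $m$. Hence
\[
\nu(u)\ge\inf\nu+\tfrac12\operatorname{dist}(u+u_0,\Lambda)^2 .
\]
So the covering radius $\rho$ of $\Lambda$ satisfies $\rho^2\le2V/3$. A Voronoi cell lies in a cube of side $2\rho$, so $\covol(\Lambda)^2\le(8V/3)^r$.

Under our identification $\Gamma$ equals $\varrho\Gamma$, and $\covol(\Lambda^*)=\covol(\Lambda)^{-1}$. By (U1),
\[
|\Phi|=\frac{\covol(\Gamma)}{\covol(\Lambda^*)}=[\Lambda:\varrho\Gamma]\covol(\Lambda)^2\le\chi\,(8V/3)^g .
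\]

For general $A$, adjoin $A[3]$ or $A[4]$, choosing the level prime to the residue characteristic. The reduction becomes semi-abelian \cite[IX.4.7]{SGA}, and it splits after a further unramified extension. The ramification index $e$ is at most $e_g=4^{4g^2}$. Renormalizing the valuation multiplies $V$ and $\mu$ by $e$. So we may take $M=6e|\Phi|$, with $\Phi$ computed over the extension, and
\[
c_g=6e_g(8e_g/3)^g .
\]

Put $M_0=c_g\chi V^g$. Distinct fractions with denominators at most $M_0$ differ by at least $M_0^{-2}$. The tail of the series after $m$ terms lies in $[0,4^{-m}V/3]$. So $m$ terms determine $\mu(P)$ as soon as $4^m\ge VM_0^2$.

To see that the exponent is optimal, take distinct primes $n_1,\dots,n_g$ in an interval $[B,2B]$ with $B$ large. Take minimal Weierstrass curves with split reduction of type $\mathrm I_{n_i}$. On the $i$th curve $0\le\varepsilon\le n_i$, and some rational point has $\mu=1-1/n_i$ \cite[\S4]{MS1}. On the product of the curves, let $\kappa$ be the Segre product of the $x$-coordinate maps. Let $F$ be the tensor product of the duplication forms, written as quartics in the Segre coordinates. Then $\varepsilon$ and $\mu$ are the sums of the corresponding functions on the factors. We have $\chi=2^g$ and can take $V=\sum n_i$. The denominator $\prod n_i\ge(V/2g)^g$ occurs. \qed

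\section{Proof of Theorem \ref{thm:C}}

The strategy is that of M\"uller and Stoll \cite[\S6]{MS1}. The new ingredients are Theorem~\ref{thm:B} and Lemma~\ref{lem:normalize}. The lemma replaces division by a greatest common divisor, which is not available in a number field.

\subsection*{Preparations}
The forms $F_i$ have no common zero on $\kappa(A)$. By the Nullstellensatz there are an integer $e$ and forms $U_{ji}$ over $\OO(T)$ such that
\[
X_j^e=\sum_iU_{ji}F_i\qquad(0\le j\le N)
\]
on the cone over $\kappa(A)$. Specialize at $t$. Choose a positive integer $c$ of $O(H)$ bits such that $cF$ and all $cU_{ji}$ have coefficients in $\OO_K$. Replace $F$ by $cF$, which adds $\frac13\log|c|_v$ to each $G_v$. Also multiply $x$ by an integer of $O(H)$ bits to make it integral. Put $R=c^2(Nd+1)!$. At each finite place $v$, the identities above give
\begin{equation}\label{eq:epsR}
0\le\varepsilon_v\le v(c^2)\le v(R)\qquad\text{on }A_t(\overline{K_v}).
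\end{equation}

For a nonzero $y\in\OO_K^{N+1}$, let $\Nm(y)$ be the norm of the ideal generated by its coordinates. By Gauss's lemma, this is the content of
\[
n_y(\tau)=\Nm_{K/\Q}(y_0+y_1\tau+\dots+y_N\tau^N)\in\Z[\tau].
\]
So it can be computed in quasi-linear time. Let $f_v$ be the residue degree of $v$, and put $\mu_p=\sum_{v\mid p}f_v\mu_v(P)$. Formula \eqref{eq:global} becomes
\[
d\,\hat h_L(P)=\alpha-\sum_{p\mid R}\mu_p\log p,\qquad\text{where }\ \alpha=\sum_\iota G_\iota(x)-\log\Nm(x).
\]
Theorem~\ref{thm:A} computes $\alpha$ in the required time.

\begin{lemma}\label{lem:normalize}
Given a nonzero $y\in\OO_K^{N+1}$ of size $b$, one can find in time $\Ot(b+H)$ an element $a\in K^\times$ such that $ay$ is integral and $v(ay)\le v(R)$ for all $v\mid R$.
\end{lemma}

\begin{proof}
The polynomial $n_0=n_y/\Nm(y)$ is primitive, of degree at most $Nd$. Let $\delta$ be the greatest common divisor of $n_0(0),\dots,n_0(Nd)$. By Newton's interpolation formula, $\delta$ divides every coefficient of $(Nd)!\,n_0$. So $\delta$ divides $(Nd)!$, and hence $R$.

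For $j=0,\dots,Nd$ in turn, let $R_j$ be the largest divisor of $R/(R_0\cdots R_{j-1})$ that is coprime to $n_0(j)/\delta$. Each $R_j$ is found by $O(\log H)$ modular squarings and a greatest common divisor. The $R_j$ are pairwise coprime, and their product is $R$. Choose $\tau\in[0,R^2)$ with $\tau\equiv j\pmod{R_j^2}$ for all $j$. For $p\mid R_j$ we have $v_p(n_0(j))=v_p(\delta)\le v_p(R)<v_p(R_j^2)$. Hence
\[
v_p(n_0(\tau))\le v_p(R)\qquad\text{for all }p\mid R .
\]
In particular $n_0(\tau)\ne0$.

Let $\mathfrak a$ be the ideal generated by the $y_i$, and put $z=\sum y_i\tau^i\in\mathfrak a$. The ideal $\mathfrak b=z\mathfrak a^{-1}$ is integral of norm $|n_0(\tau)|$, so it divides $n_0(\tau)$. Take $a=n_0(\tau)/z$. Then $a\mathfrak a=n_0(\tau)\mathfrak b^{-1}$ is integral and divides $n_0(\tau)$, as required.
\end{proof}

\subsection*{The first terms of the series}
Put $V=\lceil d\log_2R\rceil$ and $M_1=\lceil V(c_g\chi V^g)^d\rceil$. Let $m$ be the least integer with $4^m\ge VM_1^2$. Then $m=O(\log H)$. We compute the integers
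\[
g_k=\prod_{p\mid R}\ \prod_{v\mid p}p^{f_v\varepsilon_v(2^kP)}\qquad(0\le k<m).
\]
By \eqref{eq:epsR}, each of them divides $c^{2d}$.

To \emph{reduce} an integral vector, first scale it by Lemma~\ref{lem:normalize}. Then subtract a vector in $R^{m+2}\Z[\theta]^{N+1}$ so that all coordinates in the power basis lie in $[0,R^{m+2})$. The result is integral. The denominators of its coordinates divide the discriminant of $f$, so it has size $\Ot(H)$. Let $y_0$ be the reduction of $x$, and let $y_{k+1}$ be the reduction of $F(y_k)$.

We claim that for $k<m$ there is a coordinate vector $x_k$ of $2^kP$ with
\begin{equation}\label{eq:prec}
v(y_k-x_k)\ge v(x_k)+(m+1-k)\,v(R)\qquad\text{for all }v\mid R .
\end{equation}
For $k=0$, take $x_0$ to be the scaled vector $ax$. It satisfies $v(x_0)\le v(R)$, which gives the claim. Now assume \eqref{eq:prec} for some $k<m$. Since $F$ is integral, \eqref{eq:epsR} gives
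\begin{equation}\label{eq:prec2}
v\bigl(F(y_k)-F(x_k)\bigr)\ge4v(x_k)+(m+1-k)v(R)\ge v(F(x_k))+(m-k)v(R).
\end{equation}
So $v(F(y_k))=v(F(x_k))$, and in particular $F(y_k)\ne0$. Let $a$ be the scalar used to reduce $F(y_k)$, and put $x_{k+1}=aF(x_k)$. Then $v(x_{k+1})=v(aF(y_k))\le v(R)$. The vector subtracted in the reduction therefore has valuation at least $v(x_{k+1})+(m+1)v(R)$. Together with \eqref{eq:prec2}, this proves \eqref{eq:prec} for $k+1$.

It follows that $\varepsilon_v(2^kP)=v(F(y_k))-4v(y_k)$ for $v\mid R$ and $k<m$. So $g_k$ is the part of the integer $\Nm(F(y_k))/\Nm(y_k)^4$ supported on the primes dividing $R$. All the $g_k$ are thus computed in time $\Ot(H)$.

\subsection*{Exact reconstruction}
Bernstein's algorithms \cite{Be} find, in time $\Ot(H)$, pairwise coprime integers $q_1,\dots,q_s>1$ and exponents $e_{ik}\ge0$ with $g_k=\prod_iq_i^{e_{ik}}$. We may assume that each $q_i$ divides some $g_k$.

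For $p\mid R$, Theorem~\ref{thm:B} and \eqref{eq:epsR} show that $\mu_p$ has denominator at most $(c_g\chi V^g)^d$. Since $\sum_{v\mid p}f_v\,v(R)=d\,v_p(R)\le V$, we also have
\[
0\le\mu_p-\sum_{k<m}4^{-k-1}v_p(g_k)\le\frac{V}{3\cdot4^m}\le\frac1{3M_1^2}.
\]
If $p$ divides no $q_i$, this forces $\mu_p=0$. If $p\mid q_i$, then $1\le v_p(q_i)\le V$. So $\mu_p/v_p(q_i)$ is a fraction with denominator at most $M_1$ in the interval
\[
\Bigl[\ \sum_{k<m}4^{-k-1}e_{ik},\ \ \sum_{k<m}4^{-k-1}e_{ik}+\frac1{3M_1^2}\ \Bigr].
\]
This interval contains only one such fraction $r_i$, which is therefore the same for all $p\mid q_i$. Continued fractions find $r_i$ in time polynomial in $d$ and $\log H$. Thus
\[
\sum_{p\mid R}\mu_p\log p=\sum_{i=1}^sr_i\log q_i .
\]

The product of the $q_i$ divides $c^{2d}$. So $s$ is at most the number of prime factors of $c$, and $\sum\log q_i=O(H)$. Hence all the $r_i$ are found in time $\Ot(H)$, and evaluating the sum to $n$ bits takes time $\Ot(sn+H)$. If $(A,\kappa,F)$ is fixed, then the $U_{ji}$ and $c$ can be chosen once and for all, so $s$ is bounded. \qed

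\end{document}
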